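\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bigabs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[A converse to the Bernstein--Robinson theorem]
      {A converse to the Bernstein--Robinson theorem\\
       in $\cL_1$- and $\cL_\infty$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
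  We prove that a quasinilpotent operator on a separable complex
  $\cL_1$- or $\cL_\infty$-space has a compact perturbation without
  invariant subspaces if and only if none of its powers is compact.
  This is deduced from a perturbation theorem for general separable
  Banach spaces.
\end{abstract}

\maketitle

Bernstein and Robinson proved in~\cite{BR} that a polynomially compact
operator on a Hilbert space has an invariant subspace, and Lomonosov's
theorem~\cite{Lomonosov} gives this in every complex Banach space. For
quasinilpotent operators, the minimal vectors of Ansari and
Enflo~\cite{AE} allowed Androulakis~\cite{Androulakis} and
Troitsky~\cite{Troitsky} to replace compactness with a weaker condition
on the commutant. Some condition is needed. After Enflo's
counterexample~\cite{Enflo}, Read constructed operators without
invariant subspaces on $\ell_1$ and $c_0$ \cite{Read85,Read89}, and a
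quasinilpotent one on $\ell_1$~\cite{Read97}; Grivaux and
Roginskaya~\cite{GR} extended his technique to many non-reflexive
spaces. Recently, counterexamples were found on Hilbert
space~\cite{Claude} (see also \cite{Tao}, and \cite{Badea} for the
quasinilpotent case) and on $L_p$~\cite{MG}. Each of these operators
is built for the purpose. Here we start from a \emph{given}
quasinilpotent operator and ask whether its behaviour modulo the
compact operators can force an invariant subspace. We answer this
completely on $\ell_1$, $c_0$, $L_1[0,1]$, $C[0,1]$, and all other
separable $\cL_1$- and $\cL_\infty$-spaces: \emph{either a power of
the operator is compact, or an arbitrarily small compact perturbation
of it has no non-trivial closed invariant subspace.}

Throughout, $X$ is a separable infinite-dimensional complex Banach
space. An operator on $X$ is \term{transitive} if its only closed
invariant subspaces are $\{0\}$ and $X$. We write $r(T)$ for the
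spectral radius of $T$. Fix a Riesz operator $Q$ on $X$, that is, an
operator with essential spectrum $\{0\}$, and let $\cC$ be the set of
its compact perturbations. The non-zero spectrum of any $T\in\cC$
consists of isolated points with spectral projections of finite rank.
An isolated part of the spectrum survives small perturbations. Hence,
if $T_m\to T$ in $\cC$ and $r(T_m)\to0$, then $T$ is quasinilpotent.

We denote an operator and its second adjoint by the same letter, and we
write $X^{***}=X^*\oplus X^\perp$, where $X^\perp=(X^{**}/X)^*$. A
compact operator maps $X^{**}$ into $X$, so that
\begin{equation}\label{eq:Z}
  Z\bigl(T^k(e+x)\bigr)=Z(Q^ke)\qquad
  (Z\in X^\perp,\ T\in\cC,\ e\in X^{**},\ x\in X).
\end{equation}
We will also use the following standard fact. Let
$U\colon\mathbb C^d\to X$ and $V\colon X\to\mathbb C^d$, and suppose that
$R=(\lambda-T)^{-1}$ exists. Then $\lambda-T-UV$ is invertible if and
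only if the matrix $I-VRU$ is, and in this case
\begin{equation}\label{eq:res}
  (\lambda-T-UV)^{-1}=R+RU(I-VRU)^{-1}VR.
\end{equation}

Our perturbations will be made of long finite shifts, and we need room
for them. Given $p\in[1,\infty]$, a \term{$C$-block} of dimension $n$ is
a pair of operators $J\colon\ell_p^n\to X$ and $P\colon X\to\ell_p^n$ with
$PJ=I$ and $\norm{J},\norm{P}\leq C$. The unit vectors of $\ell_p^n$ are
denoted by $\omega_k$. Consider the following condition.
\begin{itemize}
\item[(B)] There are $p\in[1,\infty]$ and $C_0\geq1$ such that for each
  $\eta>0$ some $Q_0\in\cC$ has, in every dimension, a $C_0$-block with
  $\norm{Q_0J}\leq\eta$ and a $C_0$-block with $\norm{PQ_0}\leq\eta$.
\end{itemize}
The two blocks may be different. We will see that (B) always holds in
$\cL_1$- and $\cL_\infty$-spaces. In Lemmas~\ref{l:far}--\ref{l:link}
we assume (B), and ``block'' means $C$-block with $C=2C_0$.

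\begin{lemma}\label{l:far}
  Let $T\in\cC$, $n\geq1$, $\eta>0$, and let $E\subset X^{**}$ and
  $F\subset X^*$ be finite. There is a block of dimension $n$ such that
  $\norm{Pe}<\eta$ for $e\in E$, $\norm{fJ}<\eta$ for $f\in F$, and
  $\norm{TJ}<\eta$. The same is true with $\norm{PT}<\eta$ in place of
  $\norm{TJ}<\eta$.
\end{lemma}

\begin{proof}
  Let $\gamma=\eta/(C+4)$, take $Q_0$ from (B) for $\gamma$, and put
  $K=T-Q_0$. We may assume that $E$ contains a $\gamma$-net of
  $K(B_X)$ and $F$ contains a $\gamma$-net of $K^*(B_{X^*})$. Take a
  $C_0$-block $(J_0,P_0)$ for $Q_0$ of the required kind and of very
  large dimension. The points
  $\bigl((f(J_0\omega_k))_{f\in F},((P_0e)_k)_{e\in E}\bigr)$ lie in a
  fixed bounded subset of a finite-dimensional space. So there are
  distinct indices $k_1,l_1,\dots,k_n,l_n$ for which these points are
  as close to one another as we wish. Put
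  $$J\omega_i=J_0(\omega_{k_i}-\omega_{l_i}),\qquad
    (Px)_i=\tfrac12\bigl((P_0x)_{k_i}-(P_0x)_{l_i}\bigr).$$
  This is a block, and we can achieve $\norm{Pe},\norm{fJ}<\gamma$ on
  $E$ and $F$. Then $\norm{KJ},\norm{PK}\leq(1+C)\gamma$, while
  $\norm{Q_0J}\leq2\gamma$ or $\norm{PQ_0}\leq\gamma$, respectively.
\end{proof}

Let $T\in\cC$, $e\in X^{**}$, and $\Phi\in X^{***}$. We write
$\Phi\perp e$ if $\Phi(T^ke)=0$ for all $k\geq0$; the operator $T$ will
be clear from the context. If $r(T)<\eps$, put
$$\err_\eps(e,\Phi)
  =\max_{\abs{\lambda}=\eps}\bigabs{\lambda\Phi\bigl((\lambda-T)^{-1}e\bigr)}
  =\sup_{\abs{\lambda}\geq\eps}\Bigabs{\sum_{k\geq0}\Phi(T^ke)\lambda^{-k}}.$$
A \term{configuration} consists of an operator $T\in\cC$, finitely many
vectors $e_a\in X^{**}$, finitely many functionals $\Phi_b\in X^{***}$,
and a set of pairs of indices $(a,b)$. For these pairs we say that
$e_a$ and $\Phi_b$ are \term{related}. The configuration is
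\term{exact} if $T$ is quasinilpotent and $\Phi_b\perp e_a$ for all
related pairs. It is \term{$\eps$-exact} if $r(T)<\eps$ and
$\err_\eps(e_a,\Phi_b)<\eps$ for all related pairs. Two configurations
with the same indices and relations are \term{$\delta$-close} if
$e_a'-e_a\in X$, $\Phi_b'-\Phi_b\in X^*$, and these differences and
$T'-T$ all have norm at most $\delta$.

The next lemma repairs an almost exact configuration. It is important
that $\eps$ does not depend on the norms of the vectors and functionals.
The removal of eigenvalues in its proof is akin to the West
decomposition of Riesz operators, cf.~\cite{DH}.

\begin{lemma}\label{l:repair}
  For every $s\geq0$ and $\delta>0$ there is $\eps>0$ such that every
  $\eps$-exact configuration with $s$ vectors is $\delta$-close to an
  exact one. Moreover, $\cC$ contains a quasinilpotent operator.
\end{lemma}

\begin{proof}
  Put $c=(11+2s)C^2$. We claim that whenever $0<\eps'<\eps$, every
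  $\eps$-exact configuration with $s$ vectors is
  $c(\eps+\sqrt\eps)$-close to an $\eps'$-exact one. The lemma follows
  by iterating the claim along a rapidly decreasing sequence $(\eps_m)$.
  Indeed, the configurations converge, the limit operator is
  quasinilpotent, and the limit relations are exact because at the
  $m$-th step $\abs{\Phi_b(T^ke_a)}\leq\eps_m^{k+1}$ by Cauchy's
  estimate. For the last assertion, start from $Q$ with no vectors and
  any $\eps>r(Q)$.

  We first prove the claim on a larger space. Let $\Pi$ be the spectral
  projection of $T$ for $\{\abs{\lambda}\geq\eps'\}$, let $d$ be its
  rank, and put $T_0=T(I-\Pi)$. Then $T_0\in\cC$ and $r(T_0)<\eps'$.
  Perturbing $T$ on $\Range\Pi$, we find an operator
  $$T_1=T_0+\sum_{i=1}^d\mu_i\,v_i\otimes v_i^*,\qquad\abs{\mu_i}<\eps,$$
  as close to $T$ as we wish, where $(v_i)$ is a basis of $\Range\Pi$
  and the biorthogonal functionals $v_i^*$ vanish on $\ker\Pi$.
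  Let $\sigma=2\eps$, let $S$ be the nilpotent forward shift on
  $\ell_p^N$, and define $B_i$ on $\ell_p^N$ by
  $$B_i\xi=\sigma S\xi-\Bigl(\sum_{k=1}^N\mu_i^k\sigma^{1-k}\xi_k\Bigr)\omega_1.$$
  Then $\norm{B_i}\leq4\eps$, and the characteristic polynomial of $B_i$
  is $\lambda^N+\mu_i\lambda^{N-1}+\dots+\mu_i^N$. Add to
  $\mu_i\oplus B_i$, acting on $\mathbb Cv_i\oplus\ell_p^N$, the two
  entries $v_i\mapsto\gamma_i\omega_1$ and $\omega_N\mapsto\gamma_iv_i$.
  The characteristic polynomial of the resulting matrix is
  $\lambda^{N+1}-\mu_i^{N+1}-\gamma_i^2\sigma^{N-1}$. We take
  $\gamma_i^2=-\mu_i^{N+1}\sigma^{1-N}$. Then the matrix is nilpotent,
  and $\gamma_i\to0$ as $N\to\infty$.

  Doing this for all $i$, we get an operator $T_2$ on
  $X\oplus\ell_p^{dN}$ with $r(T_2)<\eps'$. Let $B=\bigoplus_iB_i$. By
  choosing first $T_1$ and then $N$, we make $\norm{T_2-T\oplus B}$ as
  small as we wish. On the circle $\abs{\lambda}=5\eps$ the resolvent of
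  $T\oplus B$ is bounded independently of $N$. Therefore, extending
  $e_a$ and $\Phi_b$ by zero, we may assume that
  $\err_{5\eps}(e_a,\Phi_b)<\eps$ with respect to $T_2$ for all related
  pairs. The numbers $m_k^{ab}=\Phi_b(T_2^ke_a)$ then satisfy
  $\abs{m_k^{ab}}\leq\eps(5\eps)^k$. Since $r(T_2)<\eps'$, there is $L$
  such that $\sum_{k\geq L}\abs{m_k^{ab}}(\eps')^{-k}<\eps'$ for all
  related pairs.

  For each $a$, adjoin $L$ further coordinates
  $\omega_{a,0},\dots,\omega_{a,L-1}$, and let the operator act on them
  as $10\eps$ times the forward shift. This gives an operator
  $\tilde T$ on $\tilde X=X\oplus\ell_p^n$, where $n=dN+sL$. Put
  $$\tilde e_a=e_a+\sqrt\eps\,\omega_{a,0},\qquad
    \tilde\Phi_b=\Phi_b-\sum_a\sum_{k<L}
       \frac{m_k^{ab}}{\sqrt\eps\,(10\eps)^k}\,\omega_{a,k}^*,$$
  where the sum is over the indices $a$ related to $b$. The functional
  subtracted here has norm at most $2s\sqrt\eps$. For a related pair,
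  $\tilde\Phi_b(\tilde T^k\tilde e_a)$ equals $0$ if $k<L$ and
  $m_k^{ab}$ if $k\geq L$. Thus $r(\tilde T)<\eps'$ and
  $\err_{\eps'}(\tilde e_a,\tilde\Phi_b)<\eps'$.

  It remains to return to $X$. Write $\tilde T=(T_0\oplus0)+UV$, with
  $UV$ factored through a finite-dimensional space. For a block $(J,P)$
  of dimension $n$ define $\alpha\colon\tilde X\to X$ and
  $\beta\colon X\to\tilde X$ by $\alpha(x,\xi)=x+J\xi$ and
  $\beta x=(x,Px)$, and put
  $$T'=T_0+\alpha UV\beta,\qquad e_a'=\alpha\tilde e_a,\qquad
    \Phi_b'=\tilde\Phi_b\beta.$$
  If $\norm{T_2-T\oplus B}$ was made small enough, then
  $\norm{T'-T}\leq11C^2\eps$ for every block, so the new configuration
  is $c(\eps+\sqrt\eps)$-close to the old one. For
  $\tilde e=(e,\xi)\in\tilde X^{**}$ and
  $\tilde\Phi=(\Phi,\zeta)\in\tilde X^{***}$ we have
  $$\tilde\Phi(\beta T_0^k\alpha\tilde e)
    =\Phi(T_0^ke)+\Phi(T_0^kJ\xi)+\zeta(PT_0^ke)+\zeta(PT_0^kJ\xi).$$
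  Let $\tilde e$ range over the $\tilde e_a$ and the columns of $U$, and
  $\tilde\Phi$ over the $\tilde\Phi_b$ and the rows of $V$.
  Lemma~\ref{l:far} gives a sequence of blocks with $\norm{PT_0}\to0$
  along which this expression tends to
  $\tilde\Phi\bigl((T_0\oplus0)^k\tilde e\bigr)$ for every $k$. Since
  $r(T_0)<\eps'$, it follows that
  $$\tilde\Phi\bigl(\beta(\lambda-T_0)^{-1}\alpha\tilde e\bigr)\to
    \tilde\Phi\bigl((\lambda-T_0\oplus0)^{-1}\tilde e\bigr)$$
  uniformly for $\abs{\lambda}\geq\eps'$. Now apply \eqref{eq:res} to
  $\tilde T$ and to $T'$. Eventually $r(T')<\eps'$, and
  $\Phi_b'\bigl((\lambda-T')^{-1}e_a'\bigr)$ tends to
  $\tilde\Phi_b\bigl((\lambda-\tilde T)^{-1}\tilde e_a\bigr)$ uniformly on
  $\abs{\lambda}=\eps'$. So the new configuration is eventually
  $\eps'$-exact.
\end{proof}

Next we join a functional $D$ to a vector $u$ by a long shift, in the
spirit of Read's constructions. After this, an invariant subspace on
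which $D$ is not small must almost contain $u$.

\begin{lemma}\label{l:link}
  Consider an exact configuration. Let $D\in X^*$ and $u\in X$ be such
  that $D\perp u$, and such that $D\perp e$ or $\Phi\perp u$ for each
  related pair $e,\Phi$. Let $\theta,\delta>0$. Then there is a
  $\delta$-close exact configuration such that every operator $A$ in
  some norm neighbourhood of its operator has the following property:
  \begin{equation}\label{eq:link}
    \begin{gathered}
      \text{if $x\in B_X$, $y\in B_{X^*}$, and $y(A^kx)=0$ for all $k\geq0$,}\\
      \text{then $\abs{D(x)}<\theta$ or $\abs{y(u)}<\theta$.}
    \end{gathered}
  \end{equation}
\end{lemma}

\begin{proof}
  Let $T$ be the operator of the configuration and
  $R=R(\lambda)=(\lambda-T)^{-1}$. Fix $\tau>0$ with
  $\tau\bigl(C\norm{D}+3C^2+C\norm{u}\bigr)<\delta/2$. Consider all pairs
  of functions
  \begin{equation}\label{eq:pairs}
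    \varphi(\lambda)=D(Rx)+\varphi_0(\lambda),\qquad
    \psi(\lambda)=y(Ru)+\psi_0(\lambda),
  \end{equation}
  where $x\in B_X$, $y\in B_{X^*}$, $\abs{D(x)}\geq\theta$,
  $\abs{y(u)}\geq\theta$, and $\varphi_0,\psi_0$ are analytic in
  $\abs{\lambda}<\tau$ and bounded there by $C/(\tau-\abs{\lambda})$.
  These functions form a normal family on the punctured disc
  $0<\abs{\lambda}<\tau$. Their residues at $0$ are $D(x)$ and $y(u)$,
  so no limit function is zero. A product of two non-zero analytic
  functions cannot vanish on a circle. Hence there is $\kappa>0$ such
  that
  \begin{equation}\label{eq:kappa}
    \max_{\abs{\lambda}=\tau/2}\abs{\varphi(\lambda)\psi(\lambda)}\geq\kappa
  \end{equation}
  for all these pairs. Put
  $M=\max\{C,\norm{D},\norm{u}\}\cdot\max_{\abs{\lambda}=\tau/2}\norm{R}$,
  and fix $N$ with
  \begin{equation}\label{eq:N}
    \tau\kappa4^N>2+M+\tau(2N+1)^22^NM^2.
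  \end{equation}

  Take two blocks $(J,P)$ and $(J',P')$ of dimension $N$. Let
  $v_1,\dots,v_N$ and $g_1,\dots,g_N$ be the columns of $J$ and the rows
  of $P$, and let $v_{N+1},\dots,v_{2N}$ and $g_{N+1},\dots,g_{2N}$ be
  those of $J'$ and $P'$. Put $g_0=D$, $v_{2N+1}=u$, and
  $$T'=T+\tau\sum_{i=0}^{2N}v_{i+1}\otimes g_i .$$
  The sum consists of $JSP$, $J'SP'$, and three operators of rank at
  most one, so that $\norm{T'-T}<\delta/2$. Applying Lemma~\ref{l:far} to
  the first block and then to the second, we get a sequence of such
  choices along which $\norm{PT}\to0$, $\norm{TJ'}\to0$, and, for all
  $k\geq0$ and $1\leq i,l\leq2N$,
  \begin{gather*}
    g_l(T^kv_i)\to
    \begin{cases}1&\text{if $k=0$ and $i=l$,}\\0&\text{otherwise,}\end{cases}\\
    g_l(T^ku)\to0,\quad g_l(T^ke_a)\to0,\quad
    D(T^kv_i)\to0,\quad\Phi_b(T^kv_i)\to0.
  \end{gather*}
  All limits below are taken along this sequence.

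  Let $w=\tau/\lambda$. Since $T$ is quasinilpotent and $D\perp u$, the
  matrix $\bigl(\tau g_l(Rv_{i+1})\bigr)_{l,i=0}^{2N}$ tends to $w$ times
  the nilpotent forward shift, uniformly for $\abs{\lambda}\geq\eps$,
  whatever $\eps>0$. By \eqref{eq:res}, eventually $r(T')<\eps$, the
  resolvents of $T'$ are uniformly bounded for $\abs{\lambda}\geq\eps$,
  and
  \begin{equation}\label{eq:main}
    \Phi\bigl((\lambda-T')^{-1}e\bigr)=\Phi(Re)
    +\tau\sum_{0\leq l\leq i\leq2N}w^{i-l}\,\Phi(Rv_{i+1})\,g_l(Re)+o(1),
  \end{equation}
  uniformly for $\abs{\lambda}\geq\eps$ and for $e\in X^{**}$,
  $\Phi\in X^{***}$ in bounded sets. For a related pair the right-hand
  side tends to $\Phi(Re)+\tau w^{2N}\Phi(Ru)D(Re)$, which is zero by
  hypothesis. So, for every $\eps>0$, the configuration with $T'$ in
  place of $T$ is eventually $\eps$-exact.

  Now let $x\in B_X$ and $y\in B_{X^*}$ satisfy
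  $\abs{D(x)},\abs{y(u)}\geq\theta$, and apply \eqref{eq:main} to them on
  the circle $\abs{\lambda}=\tau/2$, where $\abs{w}=2$. The terms with
  $l\leq N\leq i$ contribute
  $$\tau w^{2N}\Bigl(\sum_{l=0}^Nw^{-l}g_l(Rx)\Bigr)
    \Bigl(\sum_{l=0}^Nw^{-l}y(Rv_{2N+1-l})\Bigr).$$
  Since $\norm{PT},\norm{TJ'}\to0$, we have $PR=P/\lambda+o(1)$ and
  $RJ'=J'/\lambda+o(1)$. Hence this contribution is
  $\tau w^{2N}\varphi\psi+o(1)$, uniformly in $x$ and $y$, where
  $\varphi$ and $\psi$ are as in \eqref{eq:pairs} with
  $$\varphi_0(\lambda)=\sum_{l=1}^Ng_l(x)\frac{\lambda^{l-1}}{\tau^l},\qquad
    \psi_0(\lambda)=\sum_{l=1}^Ny(v_{2N+1-l})\frac{\lambda^{l-1}}{\tau^l}.$$
  Every other term of the sum in \eqref{eq:main} has $i-l<N$, so its
  modulus is at most $2^NM^2$. By \eqref{eq:kappa} and \eqref{eq:N},
  eventually
  $$\max_{\abs{\lambda}=\tau/2}\bigabs{y\bigl((\lambda-T')^{-1}x\bigr)}>1$$
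  for all such $x$ and $y$.

  The resolvents of $T'$ are eventually uniformly bounded for
  $\abs{\lambda}\geq\tau/2$. So there is $\delta_1>0$, the same for all
  late terms of the sequence, such that $\norm{A-T'}<\delta_1$ implies
  $r(A)<\tau/2$ and $\norm{(\lambda-A)^{-1}-(\lambda-T')^{-1}}<1$ on
  $\abs{\lambda}=\tau/2$. For such $A$, and $x$ and $y$ as above, the
  series $\sum_ky(A^kx)\lambda^{-k-1}$ is not identically zero. This is
  \eqref{eq:link}. Finally, take $\eps$ from Lemma~\ref{l:repair} for
  the tolerance $\frac12\min\{\delta,\delta_1\}$, choose a late $T'$ for
  which the configuration is $\eps$-exact, and apply that lemma.
\end{proof}

The last ingredient is a supply of pairs $\Phi\perp e$. Let
$Y=X^{**}/X$, let $\hat e\in Y$ be the class of $e\in X^{**}$, and let
$\hat Q$ be the operator induced on $Y$. It is quasinilpotent. Fix a
dense sequence $(t_j)$ in the unit sphere of $X$.

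\begin{lemma}\label{l:bidual}
  Suppose that $Q^k(X^{**})$ is non-separable for every $k$. There are
  vectors $e_j\in X^{**}$ with $\norm{e_j-t_j}<\frac18$ and the
  following property. Let $Y_j$ be the closed span of
  $\{\hat Q^k\hat e_l: l\leq j,\ k\geq0\}$, with $Y_0=\{0\}$. Let
  $0\leq j<n$ and $\eps>0$, and let $b_{lk}$, for $j<l\leq n$ and
  $k\geq0$, be numbers with $\sum\abs{b_{lk}}\eps^{-k}<\infty$. Then
  some $Z\in X^\perp$ vanishes on $Y_j$ and satisfies
  $$\sum_{l=j+1}^n\sum_{k\geq0}\bigabs{Z(Q^ke_l)-b_{lk}}\,\eps^{-k}<\eps.$$
\end{lemma}

\begin{proof}
  Suppose that $e_1,\dots,e_{j-1}$ have been chosen. Since $X$ and
  $Y_{j-1}$ are separable, $\{e:\hat Q^k\hat e\in Y_{j-1}\}$ is a proper
  closed subspace of $X^{**}$ for each $k$. By Baire's theorem, there is
  $e_j$ near $t_j$ with $\hat Q^k\hat e_j\notin Y_{j-1}$ for all $k$.

  If the property fails, then the arrays $\bigl(Z(Q^ke_l)\bigr)$ with
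  $Z\in Y_j^\perp$ are not dense in the weighted $\ell_1$-space. By the
  Hahn--Banach theorem there are power series $h_l$, not all zero and
  convergent in $\abs{z}<\eps$, such that
  $\sum_{l=j+1}^nh_l(\hat Q)\hat e_l\in Y_j$. For the largest $l$ with
  $h_l\neq0$ we get $h_l(\hat Q)\hat e_l\in Y_{l-1}$. Write
  $h_l(z)=z^kh(z)$ with $h(0)\neq0$. The operator $(1/h)(\hat Q)$ is a
  convergent power series in $\hat Q$, so it preserves $Y_{l-1}$. Thus
  $\hat Q^k\hat e_l\in Y_{l-1}$, a contradiction.
\end{proof}

We can now prove the general result.

\begin{theorem}\label{t:general}
  Let $Q$ be a Riesz operator on a separable complex Banach space $X$.
  Suppose that \textup{(B)} holds and that $Q^k(X^{**})$ is
  non-separable for every $k$. Then there is a compact operator $K$ such
  that $Q+K$ is quasinilpotent and transitive. If $Q$ is
  quasinilpotent, then $\norm{K}$ can be taken arbitrarily small.
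\end{theorem}

\begin{remark}
  The use of non-reflexivity, through bounded sequences whose limits
  escape to $X^{**}$, goes back to Read and is made explicit
  in~\cite{GR}. There the operator is defined by formulas on a basis.
  Here no basis is needed, and the class of the operator modulo the
  compact operators is prescribed.
\end{remark}

\begin{proof}
  Take $(e_j)$ and $(Y_j)$ from Lemma~\ref{l:bidual}, and let $(f_i)$ be
  a sequence in the unit sphere of $X^*$ that norms $X$. We start from a
  quasinilpotent $T\in\cC$, taking $T=Q$ if $Q$ is quasinilpotent. We
  then enlarge and modify an exact configuration by infinitely many
  applications of Lemmas~\ref{l:repair} and~\ref{l:link}, finitely many
  at each stage $n=1,2,\dots$. Modified objects keep their names. The
  modifications change neither the classes $\hat e_j$ nor the
  $X^\perp$-components of the functionals. By \eqref{eq:Z},
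  Lemma~\ref{l:bidual} therefore remains valid for the current $T$ and
  $e_j$.

  Each tolerance $\delta$ is chosen when it is needed. We arrange that
  the tolerances used from stage $n$ onward add up to less than
  $2^{-n-3}$, and that their total is as small as we wish. We also make
  the tolerances following each application of Lemma~\ref{l:link} so
  small that the limit $A$ of the operators lies in the neighbourhood
  given by that application. Then $A\in\cC$, $A$ is quasinilpotent, and
  $A$ satisfies every instance of \eqref{eq:link} that we create. Below,
  $\eps$ always denotes the number which Lemma~\ref{l:repair} provides
  for its next application.

  At the beginning of stage $n$ the vectors of the configuration are
  $e_1,\dots,e_n$. The functionals are of two kinds, and each has a
  level $j<n$.
  \begin{itemize}
  \item A \term{source} of level $j$ is a functional $f-Z$, with
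    $f\in X^*$ and $Z\in X^\perp$, related to $e_1,\dots,e_j$.
  \item A \term{relay} of level $j$ is a functional $g-Z$, with
    $g\in X^*$ and $Z\in X^\perp$ vanishing on $Y_j$, related to all of
    $e_1,\dots,e_n$.
  \end{itemize}
  If $g-Z$ is a relay of level at least $j$, then $g\perp e_j$, because
  $g-Z\perp e_j$ and $Z\perp e_j$. At the beginning of stage~$1$ there
  are no functionals. In stage $n$ we adjoin $e_{n+1}$, related to
  nothing so far, and perform three steps.

  \emph{Step 1.} We renew the relays one by one, in order of
  non-increasing level. A renewed relay will be related to $e_{n+1}$ as
  well. Let $\Phi=g-Z$ be the next relay, and let $j$ be its level.

  By Goldstine's theorem we can approximate $e_j$ weak* by vectors
  $u\in X$ with $\norm{u-t_j}\leq\norm{e_j-t_j}<\frac3{16}$. For each
  relay $\Phi'=g'-Z'$ of level at least $j$ we have
  $\Phi'(T^ku)=g'\bigl(T^k(u-e_j)\bigr)$. Since $T$ is quasinilpotent,
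  we can choose $u$ so that $\err_\eps(u,\Phi')<\eps$ for all these
  relays. Next we approximate $Z$ weak* by a functional $G\in X^*$ with
  \begin{equation}\label{eq:G}
    \norm{G}\leq\norm{Z},\qquad\abs{G(t_k)}<1/n\quad(k\leq n),
  \end{equation}
  so well that $\Phi^+=G-Z$ satisfies $\err_\eps(e,\Phi^+)<\eps$ for
  $e=u,e_1,\dots,e_{n+1}$. Adjoin $u$ and $\Phi^+$ to the configuration,
  declare all the pairs just mentioned to be related, and apply
  Lemma~\ref{l:repair}. After this $\norm{u-t_j}<\frac14$.

  Put $D=\Phi-\Phi^+$. Then $D\in X^*$, $D\perp u$, and $D\perp e_l$ for
  $l\leq n$. Remove $u$ and $\Phi$ from the configuration; $\Phi^+$ is
  the renewed relay. The functionals related to $e_{n+1}$ are $\Phi^+$
  and the relays renewed earlier in this stage. They have level at least
  $j$, so each of them satisfies $\Phi'\perp u$. Thus the hypotheses of
  Lemma~\ref{l:link} hold, and we apply it to $D$ and $u$ with
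  $\theta=2^{-n}$.

  \emph{Step 2.} For each pair $(i,j)$ with $\max\{i,j\}=n$ we create a
  source of level $j$. Lemma~\ref{l:bidual}, applied with $Y_0$ to the
  numbers $f_i(T^ke_l)$, gives $Z\in X^\perp$ with
  $\err_\eps(e_l,f_i-Z)<\eps$ for $l\leq j$. Adjoin $f_i-Z$, related to
  $e_1,\dots,e_j$, and apply Lemma~\ref{l:repair}. The $X^*$-component
  of this source will always stay within $\frac1{16}$ of $f_i$.

  \emph{Step 3.} Each source $f-Z$, old or new, emits a new relay of its
  own level~$j$. Choose $G\in X^*$ satisfying \eqref{eq:G} and so close
  to $Z$ in the weak* topology that $g=f-G$ has $\err_\eps(e_l,g)<\eps$
  for $l\leq j$. By Lemma~\ref{l:bidual}, there is $Z'\in X^\perp$
  vanishing on $Y_j$ such that $\err_\eps(e_l,g-Z')<\eps$ for
  $j<l\leq n+1$. The same inequality holds for $l\leq j$, since then
  $Z'\perp e_l$. Adjoin $g-Z'$, related to $e_1,\dots,e_{n+1}$, and
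  apply Lemma~\ref{l:repair}. This completes stage~$n$.

  We show that $A$ is transitive. Otherwise there are $x\in X$ and
  $y\in X^*$ of norm one with $y(A^kx)=0$ for all $k\geq0$. Choose $i$
  and $j$ with $\abs{f_i(x)}>\frac12$ and $\abs{y(t_j)}>\frac34$.

  Follow a relay of level $j$, emitted at stage $m$, through its
  renewals, and let $g_n$ be its $X^*$-component at the end of stage
  $n\geq m$. Its $X^\perp$-component never changes, so \eqref{eq:G}
  shows that $(g_n)$ is bounded and $g_n(x)\to0$. Let $D$ and $u$ be
  used in its renewal at stage $n+1$. Then
  $\norm{D-(g_n-g_{n+1})}\leq2^{-n}$ and $\abs{y(u)}>\frac12$. By
  \eqref{eq:link}, $\abs{D(x)}<2^{-n-1}$. Hence
  $\abs{g_n(x)-g_{n+1}(x)}\leq2^{1-n}$, and summing over $n\geq m$ gives
  $\abs{g_m(x)}\leq2^{2-m}$.

  Apply this to the relay emitted at stage $m\geq\max\{i,j\}$ by the
  source $(i,j)$. For this relay, $g_m$ is within $\frac18$ of
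  $f_i-G_m$, where $G_m$ is the functional chosen in Step~3. The $G_m$
  are bounded by the norm of the $X^\perp$-component of the source,
  which does not depend on $m$, so $G_m(x)\to0$ by \eqref{eq:G}. Letting
  $m\to\infty$, we get $\abs{f_i(x)}\leq\frac18$, a contradiction.
\end{proof}

\bigskip

We now turn to $\cL_1$- and $\cL_\infty$-spaces, for which we use the
following facts from \cite{LP,LR,Bourgain}. The dual of an
$\cL_1$-space is an $\cL_\infty$-space, and vice versa. Spaces of both
kinds have the Dunford--Pettis property, so the square of a weakly
compact operator on them is compact. Every $\cL_1$-space is weakly
sequentially complete. For every $\cL_p$-space there is $\rho$ such
that each finite-dimensional subspace lies in a $\rho$-complemented
subspace which is $\rho$-isomorphic to some $\ell_p^m$.

\begin{theorem}\label{t:converse}
  Let $X$ be a separable infinite-dimensional complex $\cL_1$- or
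  $\cL_\infty$-space, and let $Q$ be a Riesz operator on $X$. The
  following are equivalent.
  \begin{enumerate}
  \item[(i)] Some power of $Q$ is compact.
  \item[(ii)] Every non-zero operator $Q+K$, with $K$ compact, has a
    non-trivial closed hyperinvariant subspace.
  \item[(iii)] Every operator $Q+K$, with $K$ compact, has a non-trivial
    closed invariant subspace.
  \end{enumerate}
  If $Q$ is quasinilpotent and \textup{(i)} fails, then $Q+K$ is
  transitive for some compact operators $K$ of arbitrarily small norm.
\end{theorem}

\begin{proof}
  Assume (i), and let $T=Q+K\neq0$. Some power of $T$ is compact. If
  this power is zero, then $\ker T$ is a non-trivial hyperinvariant
  subspace; otherwise \cite{Lomonosov} applies. So (i) implies (ii),
  which implies (iii). It remains to verify the hypotheses of
  Theorem~\ref{t:general} when (i) fails.

  In this case no power $Q^k$ is weakly compact. Suppose that $X$ is an
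  $\cL_1$-space. By weak sequential completeness and Rosenthal's
  $\ell_1$-theorem, there is $V\colon\ell_1\to X$ such that $Q^kV$ is an
  isomorphic embedding. Its second adjoint embeds $\ell_1^{**}$ in
  $Q^k(X^{**})$. If $X$ is an $\cL_\infty$-space, we find in the same way
  $V\colon\ell_1\to X^*$ such that $Q^{*k}V$ is an embedding. Then $V^*$
  maps $Q^k(X^{**})$ onto $\ell_\infty$. In both cases $Q^k(X^{**})$ is
  non-separable.

  To prove (B), let $W$ be any infinite-dimensional $\cL_p$-space with
  $p\in\{1,\infty\}$, and let $T$ be an operator on $W$ with
  $r(T)<\gamma/2$. We claim that in every dimension $n$ there is a
  $C_1$-block in $W$ with $\norm{TJ}\leq2\gamma$, where $C_1$ depends
  only on $W$.

  Let $E=\ell_1$ if $p=1$, and $E=c_0$ if $p=\infty$. An ultrapower
  $W_{\mathcal U}$ over a free ultrafilter on $\mathbb N$ contains $E$.
  Call $V\colon E\to W_{\mathcal U}$ \emph{good} if
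  $\norm{\xi}\leq\norm{V\xi}\leq2\norm{\xi}$ for all $\xi$. By James's
  distortion theorem~\cite{James}, for every isomorphic embedding $V$
  there are a number $a>0$ and an isometry $H\colon E\to E$, given by a
  normalized block basis, such that $VH/a$ is good. Suppose that
  $\norm{T_{\mathcal U}V}>\gamma$ for every good $V$. Then for good $V$
  the operator $T_{\mathcal U}V$ has norm greater than $\gamma$ on every
  block subspace, so it is bounded below on the span of a tail of the
  basis. Hence $T_{\mathcal U}VH/a$ is good for some $H$ and $a$, and
  $2a>\gamma$ because $VH$ is good. Repeating this $k$ times gives
  $2\norm{T^k}\geq(\gamma/2)^k$ for every $k$, contrary to
  $r(T)<\gamma/2$. So some good $V$ has
  $\norm{T_{\mathcal U}V}\leq\gamma$. Consequently, for every $L$ there
  is $V\colon\ell_p^L\to W$ with
  $$\tfrac12\norm{\xi}\leq\norm{V\xi}\leq3\norm{\xi},\qquad
    \norm{TV}\leq2\gamma.$$

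  If $p=\infty$, take $L=n$ and $J=V$; the Hahn--Banach theorem gives
  $P$ with $\norm{P}\leq2$. If $p=1$, place $\Range V$ in a
  $\rho$-complemented subspace admitting a $\rho$-isomorphism $\iota$
  onto some $\ell_1^m$. For $L$ large, the finite form of James's
  theorem gives an isometry $H\colon\ell_1^n\to\ell_1^L$ such that
  $\iota VH$ has distortion at most $1.1$. By Dor's theorem~\cite{Dor},
  a subspace of $L_1$ which is $\mu$-isomorphic to $\ell_1^n$, with
  $\mu<\sqrt2$, is the range of a projection of norm at most
  $(2\mu^{-2}-1)^{-1}$. Hence the range of $J=VH$ is
  $2\rho^2$-complemented in $W$, and $J$ has a left inverse $P$ with
  $\norm{P}\leq4\rho^2$. This proves the claim.

  Given $\eta>0$, remove a spectral part of finite rank from $Q$ to get
  $Q_0\in\cC$ with $r(Q_0)<\eta/4$. The claim for $Q_0$ gives blocks with
  $\norm{Q_0J}\leq\eta$. The claim for $Q_0^*$ gives blocks $(J_1,P_1)$
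  in $X^*$, for the conjugate exponent, with $\norm{Q_0^*J_1}\leq\eta$.
  Put $P=J_1^*|_X$, so that $\norm{PQ_0}\leq\eta$. Since $J_1^*P_1^*=I$,
  the principle of local reflexivity, applied to $\Range P_1^*$ and
  $\Range J_1$, gives $J\colon\ell_p^n\to X$ with $PJ=I$ and
  $\norm{J}\leq2\norm{P_1}$. Thus (B) holds.
\end{proof}

For example, the operator $(Qf)(s,t)=\int_0^sf(r,t)\,dr$ on
$C([0,1]^2)$ or on $L_1([0,1]^2)$ is quasinilpotent and has no compact
power. So it has arbitrarily small compact perturbations without
invariant subspaces.

Theorem~\ref{t:converse} also applies to spaces with few operators.
Every operator has an invariant subspace on the hereditarily
indecomposable $\cL_\infty$-spaces of Argyros and Haydon~\cite{AH} and
of Tarbard~\cite{Tarbard}, because their strictly singular operators
have compact powers. In this class of spaces there can be no other
reason. Indeed, strictly singular operators are Riesz, and every
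operator on a complex hereditarily indecomposable space is a scalar
plus a strictly singular operator~\cite{GM}. This gives the following.

\begin{corollary}
  Let $X$ be a separable complex hereditarily indecomposable
  $\cL_\infty$-space. Every operator on $X$ has a non-trivial closed
  invariant subspace if and only if every strictly singular operator on
  $X$ has a compact power.
\end{corollary}

Our argument relies on $X^{**}/X$ and says nothing about reflexive
spaces. In particular, we do not know whether
Theorem~\ref{t:converse} holds in Hilbert space. Nor have we treated
operators whose essential spectrum has more than one point.

\begin{thebibliography}{99}

\bibitem{Androulakis} G.~Androulakis, \emph{A note on the method of
  minimal vectors}, arXiv:math/0202003.

\bibitem{AE} S.~Ansari and P.~Enflo, \emph{Extremal vectors and
  invariant subspaces}, Trans. Amer. Math. Soc. \textbf{350} (1998),
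  539--558.

\bibitem{AH} S.~A. Argyros and R.~G. Haydon, \emph{A hereditarily
  indecomposable $\cL_\infty$-space that solves the scalar-plus-compact
  problem}, Acta Math. \textbf{206} (2011), 1--54.

\bibitem{Badea} C.~Badea, \emph{Quasinilpotent and quasidiagonal
  operators without invariant subspaces on real and complex Hilbert
  spaces}, arXiv:2612.11974.

\bibitem{BR} A.~R. Bernstein and A.~Robinson, \emph{Solution of an
  invariant subspace problem of K.~T. Smith and P.~R. Halmos}, Pacific
  J. Math. \textbf{16} (1966), 421--431.

\bibitem{Bourgain} J.~Bourgain, \emph{New classes of $\cL^p$-spaces},
  Lecture Notes in Math. \textbf{889}, Springer, 1981.

\bibitem{Claude} Claude (Anthropic), \emph{A counterexample to the
  invariant subspace problem on $\ell^2$}, preprint, Hexagon
  2612.00240v1, 2026.

\bibitem{DH} K.~R. Davidson and D.~A. Herrero, \emph{Decomposition of
  Banach space operators}, Indiana Univ. Math. J. \textbf{35} (1986),
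  333--343.

\bibitem{Dor} L.~E. Dor, \emph{On projections in $L_1$}, Ann. of Math.
  \textbf{102} (1975), 463--474.

\bibitem{Enflo} P.~Enflo, \emph{On the invariant subspace problem for
  Banach spaces}, Acta Math. \textbf{158} (1987), 213--313.

\bibitem{GM} W.~T. Gowers and B.~Maurey, \emph{The unconditional basic
  sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{GR} S.~Grivaux and M.~Roginskaya, \emph{A general approach to
  Read's type constructions of operators without non-trivial invariant
  closed subspaces}, Proc. London Math. Soc. \textbf{109} (2014),
  596--652.

\bibitem{James} R.~C. James, \emph{Uniformly non-square Banach spaces},
  Ann. of Math. \textbf{80} (1964), 542--550.

\bibitem{LP} J.~Lindenstrauss and A.~Pe{\l}czy\'nski, \emph{Absolutely
  summing operators in $\cL_p$-spaces and their applications}, Studia
  Math. \textbf{29} (1968), 275--326.

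\bibitem{LR} J.~Lindenstrauss and H.~P. Rosenthal, \emph{The $\cL_p$
  spaces}, Israel J. Math. \textbf{7} (1969), 325--349.

\bibitem{Lomonosov} V.~I. Lomonosov, \emph{Invariant subspaces for the
  family of operators which commute with a completely continuous
  operator}, Funct. Anal. Appl. \textbf{7} (1973), 213--214.

\bibitem{MG} D.~Mathur and D.~Gupta, \emph{Quasinilpotent
  counterexamples to the invariant subspace problem on reflexive $L^p$
  spaces}, arXiv:2612.12033.

\bibitem{Read85} C.~J. Read, \emph{A solution to the invariant subspace
  problem on the space $\ell_1$}, Bull. London Math. Soc. \textbf{17}
  (1985), 305--317.

\bibitem{Read89} C.~J. Read, \emph{The invariant subspace problem on
  some Banach spaces with separable dual}, Proc. London Math. Soc.
  \textbf{58} (1989), 583--607.

\bibitem{Read97} C.~J. Read, \emph{Quasinilpotent operators and the
  invariant subspace problem}, J. London Math. Soc. \textbf{56} (1997),
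  595--606.

\bibitem{Tao} T.~Tao, \emph{A motivated explanation of the negative
  solution to the invariant subspace problem}, arXiv:2612.21477.

\bibitem{Tarbard} M.~Tarbard, \emph{Hereditarily indecomposable,
  separable $\cL_\infty$ Banach spaces with $\ell_1$ dual having few but
  not very few operators}, J. London Math. Soc. \textbf{85} (2012),
  737--764.

\bibitem{Troitsky} V.~G. Troitsky, \emph{Minimal vectors in arbitrary
  Banach spaces}, arXiv:math/0301269.

\end{thebibliography}

\end{document}
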